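# The optimal uniqueness theorem for inverse semigroups and étale groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** LaLonde and Milan proved that the centralizer of the idempotents detects ideals in the reduced C\*-algebra of a Hausdorff cryptic inverse semigroup $S$. Being cryptic is a condition on the Munn quotient $S/\mu$, and we replace it by the optimal such condition. This follows from a characterization of the ideal intersection property for the essential C\*-algebra of an arbitrary étale groupoid, with no transitivity, countability or Hausdorff assumption. For $\sigma$-compact groupoids, the condition is that the generic isotropy group is C\*-simple. Two examples show the limits of these results. They answer a question of Clark, Exel, Pardo, Sims and Starling and a question of Boldrini.

## 1. Introduction

A C\*-subalgebra $B\subseteq A$ *detects ideals* if every nonzero closed ideal of $A$ meets $B$ nontrivially. Equivalently, a homomorphism of $A$ is injective as soon as it is injective on $B$.

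Étale groupoids $G$ have a locally compact Hausdorff unit space $X$, but need not be Hausdorff or second countable. We write $J(G)$ for the singular ideal and $C^*_{\rm ess}(G)=C^*_r(G)/J(G)$. For Hausdorff $G$, this is just $C_r^*(G)$.

Inverse semigroups have a zero, adjoined if necessary, which is identified with the zero of their algebras. We write $E$ for the idempotents, $Z=Z(S)$ for their centralizer, $H_e$ for the maximal subgroup at $e$, and $\mu$ for the largest idempotent-separating congruence. The quotient $S/\mu$ is *fundamental*, meaning that its $\mu$ is trivial. The semigroup $S$ is *cryptic* exactly when all subgroups of $S/\mu$ are trivial.

### Previous results

LaLonde and Milan [LM, Theorem 4.4] proved that $C_r^*(Z)$ detects ideals in $C_r^*(S)$ if $S$ is Hausdorff and cryptic. They proved the analogue for tight algebras if $S$ is Hausdorff and $E$ is $0$-disjunctive. Some hypothesis is needed [LMS, Example 7.2]. Their proofs use the theorem of [BNRSW] that the interior of the isotropy detects ideals. The strongest later results are the following.

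* That theorem was extended by Starling [St1, St2], Christensen–Neshveyev [CN] and Eagle–Goerke–Laca [EGL]. These extensions concern open subgroupoids that contain the whole isotropy at a dense set of units, with $G$ Hausdorff or covered by countably many bisections.
* Kennedy, Kim, Li, Raum and Ursu [KKLRU] characterized, through confined amenable sections, when $C_0(X)$ detects ideals in $C^*_{\rm ess}(G)$, for $G$ topologically transitive and either Hausdorff or $\sigma$-compact. They need a hypothesis like transitivity because boundary stabilizers can be nonamenable. Without it, their criterion is operator-algebraic: faithfulness of pseudo-expectations. See also [BGHL].
* Boldrini [Bo] proved that $C_r^*(G)$ is simple if and only if the generic isotropy group is C\*-simple, for $G$ minimal, Hausdorff and second countable with compact unit space. Sufficiency comes from [CN]. For minimal group actions see Bray–Kennedy [BK], who show that such pointwise criteria fail for uncountable groups.

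### Results

For open $U\subseteq X$, let $\Gamma(U)$ be the group of continuous maps $t:U\to G$ with $t(x)\in G_x^x$. Such a section is *nowhere trivial* if $t(x)\ne x$ for all $x\in U$. For $a\in\mathbb C\Gamma(U)$ and open $V\subseteq U$, put
$$\|a\|_V=\sup_{x\in V}\|a(x)\|_{C_r^*(G_x^x)}.$$
An *average on $V$* is a map $\Phi(a)=\frac1m\sum_{j=1}^m t_j\,a|_V\,t_j^{-1}$ with $t_j\in\Gamma(V)$.

**Definition.** $G$ has the *local Powers property* (LP) if the following holds. For every nonempty open $U$, every finite set $F\subseteq\Gamma(U)$ of nowhere trivial sections and every $\varepsilon>0$, there are a nonempty open $V\subseteq U$ and an average $\Phi$ on $V$ with $\|\Phi(g)\|_V\le\varepsilon$ for all $g\in F$.

An *extension* of $G$ is an étale groupoid $\tilde G$ with unit space $X$, together with a continuous surjective homomorphism $q:\tilde G\to G$ that is the identity on $X$. Its *kernel* is the open subgroupoid $N=q^{-1}(X)$.

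**Theorem A.** *For every étale groupoid $G$, the following are equivalent.*

1. *$G$ has (LP).*
2. *For every extension $\tilde G$ with kernel $N$, every ideal $I$ of $C_r^*(\tilde G)$ with $I\cap C_r^*(N)\subseteq J(\tilde G)$ is contained in $J(\tilde G)$.*
3. *For every extension, $C^*_{\rm ess}(N)$ detects ideals in $C^*_{\rm ess}(\tilde G)$.*
4. *$C_0(X)$ detects ideals in $C^*_{\rm ess}(G)$.*
5. *$C_0(X)$ detects ideals in $C^*_{\rm ess}(\operatorname{Iso}(G)^\circ)$.*

*If $G$ is covered by countably many open bisections, these are also equivalent to:*

6. *$G_x^x$ is C\*-simple for a comeagre set of $x\in X$.*

The trivial group counts as C\*-simple. The equivalence of (4) and (6) removes minimality, Hausdorffness, and compactness and metrizability of $X$ from Boldrini's theorem. The equivalence of (4) and (5) shows that the ideal intersection property depends only on the group bundle $\operatorname{Iso}(G)^\circ$.

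**Theorem B.** *Let $T$ be a fundamental inverse semigroup, and let $\mathcal G(\cdot)$ denote either the universal or the tight groupoid. The following are equivalent.*

1. *$C^*_{\rm ess}(\mathcal G(Z(S)))$ detects ideals in $C^*_{\rm ess}(\mathcal G(S))$ for every $S$ with $S/\mu\cong T$.*
2. *This holds for $S=T$.*
3. *$\mathcal G(T)$ has (LP).*

*For countable $T$, they hold if and only if the generic isotropy group of $\mathcal G(T)$ is C\*-simple.*

For Hausdorff $S$, the algebras in (1) are those of [LM]. Their two theorems are cases in which (LP) is vacuous. Section 6 expresses (3), for the universal groupoid, in terms of the maximal subgroups of $T$. Optimality here means optimality among hypotheses on $S/\mu$. We do not claim necessity for an individual non-fundamental $S$.

The next result concerns the reduced algebra itself, even when $S$ is not Hausdorff.

**Theorem C.** *Let $T$ be fundamental. Suppose there is a map $\sigma$ from $T\setminus\{0\}$ to a group that is injective on each $H_e$, $e\neq0$, and satisfies $\sigma(st)=\sigma(s)\sigma(t)$ whenever $st\ne0$. Then $C_r^*(Z(S))$ detects ideals in $C_r^*(S)$ for every $S$ with $S/\mu\cong T$ if and only if all maximal subgroups of $T$ are C\*-simple.*

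Taking $\sigma$ trivial shows that [LM, Theorem 4.4] holds for every cryptic inverse semigroup.

**Theorem D.**

(a) *There is a countable fundamental $0$-disjunctive inverse monoid $S$, all of whose filters are tight, with the following properties. Its contracted algebra over every field is simple, but $C_r^*(S)$ has a nonzero ideal meeting $C_r^*(Z)=C^*(E)$ trivially.*

(b) *There is a minimal, Hausdorff, second countable ample groupoid with compact unit space that has C\*-simple isotropy at a dense set of units, but whose reduced C\*-algebra is not simple.*

By (a), the Hausdorff hypothesis cannot be dropped from the reduced tight theorem of [LM], even if the semigroup algebra is simple. The contracted algebra is the Steinberg algebra of the universal groupoid (see [SS]). So (a) also shows that a simple complex Steinberg algebra can have a non-simple reduced C\*-completion. This answers [CEPSS, Question 3] negatively; for positive partial results and related work see [BGHL, Hu1, Hu2].

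By (b), "comeagre" cannot be weakened to "dense" in Theorem A. This answers the question in [Bo] of whether a single C\*-simple isotropy group forces simplicity.

### Method

The main implication is (4)⇒(1) in Theorem A. We use Hamana's injective envelopes as in [KK, BKKO, KKLRU], constructed by Sinclair's Ellis-semigroup argument. We form the boundary only for the isotropy. Two new steps replace amenability of stabilizers and transitivity. Lemma 4.2 produces representations of $C^*_{\rm ess}(G)$ from all stabilizers, amenable or not. Proposition 4.3 measures stabilizers by a quantity that is visibly invariant under $G$.

The averaging arguments go back to Powers. For extensions of C\*-simple groups, compare [BrK].

## 2. Preliminaries

Write $\mathsf s,\mathsf r$ for source and range, and $G_x=\mathsf s^{-1}(x)$. Let $\mathcal C_c(G)$ be the span of the spaces $C_c(B)$, where $B$ is an open bisection and functions are extended by zero. It acts on $\ell^2(G)$ by left convolution, and its closure is $C_r^*(G)$.

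Each $a\in C_r^*(G)$ is a function on $G$, with $\langle a\delta_h,\delta_g\rangle=a(gh^{-1})$ when $\mathsf s(g)=\mathsf s(h)$. The singular ideal [KM] is
$$J(G)=\{a:\ \mathsf s(\{g:a(g)\neq0\})\text{ is meagre}\}.$$
For an open subgroupoid $N\supseteq X$ we have $C_r^*(N)\subseteq C_r^*(G)$ and $J(N)=J(G)\cap C_r^*(N)$.

Any map $t$ on $X$ with $t(x)\in G^x_x$ defines a unitary $u_t\delta_g=\delta_{t(\mathsf r(g))g}$. Elements of $\Gamma(U)$ are extended to $X$ by units. A bounded function $k$ on $X$ acts by $k\delta_g=k(\mathsf r(g))\delta_g$ and commutes with every $u_t$. If $t\in\Gamma(U)$ and $k\in C_c(U)$, then $t(U)$ is an open bisection and $ku_t\in C_c(t(U))$. Since $G_x^x$ acts freely on $\mathsf r^{-1}(x)$,
$$\Big\|\sum_i k_iu_{t_i}\Big\|=\sup_{x}\Big\|\sum_i k_i(x)t_i(x)\Big\|_{C_r^*(G^x_x)}.\tag{2.1}$$

For an open bisection $B$, the set $\mathsf s(B\cap\operatorname{Iso}(G))$ is closed in $\mathsf s(B)$. It therefore differs from its interior $D_B$ by a nowhere dense set. Let $t_B\in\Gamma(D_B)$ be the section with values in $B$.

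Norms on group algebras are always reduced norms. We use the following theorem.

**Haagerup–Kennedy theorem** [Ha, Ke]. *A group $K$ is C\*-simple if and only if, for every finite $F\subseteq K\setminus\{1\}$ and $\varepsilon>0$, there are $t_1,\dots,t_m\in K$ with $\|\frac1m\sum_j t_jgt_j^{-1}\|\le\varepsilon$ for all $g\in F$.*

**Lemma 2.1.** *For group algebra elements with nonnegative coefficients, the norm is monotone in the coefficients and does not decrease under group homomorphisms. If $a\in\mathbb C\Gamma(U)$ has nonnegative coefficients, then $x\mapsto\|a(x)\|$ is lower semicontinuous.*

*Proof.* The canonical trace $\tau$ is faithful, so $\|a\|=\sup_n\tau((a^*a)^n)^{1/2n}$. This gives the first sentence. For the second, $x\mapsto\tau((a^*a)^n(x))$ is a nonnegative combination of indicator functions of sets $\{x:t(x)\in X\}$. These sets are open because $X$ is open in $G$. ∎

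## 3. Sufficiency of the local Powers property

We prove (1)⇒(2) of Theorem A. Put $J=J(\tilde G)$ and let $I\not\subseteq J$ be an ideal. Choose a positive $a\in I$ such that $\{x\in X:a(x)\ge1\}$ is nonmeagre. Choose $b=\sum_{i=1}^n f_i$ with $\|a-b\|<1/8$, where $f_i\in C_c(B_i)$ and the $B_i$ are open bisections.

The function $b|_X$ is continuous off the boundaries of the open sets $B_i\cap X$, hence on a dense open set. So $|b|>3/4$ on some nonempty open $U\subseteq X$.

Shrink $U$ so that each $i$ is of one of three types:

* **(a)** no element of the compact support $L_i\subseteq B_i$ of $f_i$ has both source and range in $U$;
* **(b)** over $U$, the bisection $B_i$ is an isotropy section $g_i$ with values in $N$;
* **(c)** over $U$, it is an isotropy section $g_i$ with $q\circ g_i$ nowhere trivial.

To do this, treat the indices in turn. If $U\not\subseteq\mathsf s(L_i)$, remove the closed set $\mathsf s(L_i)$ to get (a). If $B_i$ moves a point of $U$, pass to a small neighbourhood of that point to get (a). Otherwise $B_i$ is an isotropy section $g_i$ over $U$. Then either (c) holds, or we pass to the nonempty open set where $g_i$ takes values in $N$.

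Choose $\varepsilon>0$ with $\varepsilon\sum_i\|f_i\|_\infty<1/8$. Apply (LP) to the sections $q\circ g_i$ of type (c), obtaining $V\subseteq U$ and sections $\bar t_1,\dots,\bar t_m$ of $G$. After shrinking $V$, these lift to isotropy sections $t_j$ of $\tilde G$. Indeed, fix $x\in V$ and take an open bisection inside $q^{-1}(\bar t_j(V))$ through a lift of $\bar t_j(x)$.

Take $h\in C_c(V)$ with $0\le h\le1$ and $h=1$ on a nonempty open set $W$. The map
$$\Theta(y)=\frac1m\sum_j(hu_{t_j})\,y\,(hu_{t_j})^*$$
is contractive and preserves $I$. For type (a), $\Theta(f_i)=0$. For the other types,
$$\Theta(f_i)=h^2\,(f_i\circ g_i)\,\frac1m\sum_ju_{t_jg_it_j^{-1}}.$$
For type (b), this lies in $C_r^*(N)$. For type (c), its norm is at most $\varepsilon\|f_i\|_\infty$, by (2.1) and Lemma 2.1 applied to $\tilde G_x^x\to G_x^x$.

Let $c\in C_r^*(N)$ be the sum of the $\Theta(f_i)$ of type (b). Then $\|c-\Theta(a)\|<1/4$. Injective \*-homomorphisms are isometric, so
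$$\operatorname{dist}(c,I\cap C_r^*(N))=\operatorname{dist}(c,I)<1/4.$$
On the other hand, $c(x)=b(x)$ for $x\in W$, and each element of $J$ vanishes somewhere on $W$. Hence $\operatorname{dist}(c,J)\ge3/4$. Thus $I\cap C_r^*(N)\not\subseteq J$. ∎

## 4. Necessity of the local Powers property

### 4.1. A boundary for the isotropy

Let $\Omega$ be the Stone space of the Boolean algebra of subsets of $X$ with the Baire property, modulo meagre sets. View $\omega\in\Omega$ as an ultrafilter of sets with the Baire property that contains all comeagre sets. Put $\hat A=\{\omega:A\in\omega\}$.

Every clopen subset of $\Omega$ is $\hat V$ for some open $V$. By Baire's theorem, $\hat V\neq\emptyset$ if $V\ne\emptyset$. Write $\omega\to x$ if $\omega$ contains every open neighbourhood of $x$. Every $x$ is the limit of some $\omega$. A bounded Baire-measurable function $k$ on $X$ defines $\hat k\in C(\Omega)$ by $\hat k(\omega)=\lim_\omega k$.

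Let $\Gamma$ be the discrete group of all maps $t$ on $X$, with $t(x)\in G_x^x$, that are continuous on some dense open set. It contains each $\Gamma(U)$. Preimages of open sets under $t\in\Gamma$ have the Baire property. Define
$$\Gamma^\omega=\{t\in\Gamma:\{x:t(x)=x\}\in\omega\}\trianglelefteq\Gamma,\qquad Y=\bigsqcup_{\omega\in\Omega}\Gamma/\Gamma^\omega,\qquad M=\ell^\infty(Y).$$
The group $\Gamma$ acts on $M$ by left translation and fixes the subalgebra $C(\Omega)$ pointwise.

Let $\Sigma$ be the set of unital positive $\Gamma$-equivariant maps $M\to M$ fixing $C(\Omega)$ pointwise. It is a convex semigroup, compact in the point-weak\* topology, and each map $\theta\mapsto\theta\psi$ is continuous. By the Ellis–Numakura lemma, there is an idempotent $p$ such that $\Sigma p$ is a minimal left ideal.

By the Choi–Effros theorem, $p(M)$ with the product $p(fg)$ is a commutative C\*-algebra $C(\partial)$, with the order and norm inherited from $M$. Thus $\partial$ is a compact $\Gamma$-space. The inclusion $C(\Omega)\subseteq C(\partial)$ gives an invariant continuous surjection $\kappa:\partial\to\Omega$.

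Write $\partial_\omega=\kappa^{-1}(\omega)$ and $\partial_U=\kappa^{-1}(\hat U)$, and let $\Gamma_z$ be the stabilizer of $z\in\partial$. The mean $m_z=\delta_z\circ p$ on $Y$ is $\Gamma_z$-invariant and restricts to evaluation at $\kappa(z)$ on $C(\Omega)$.

**Lemma 4.1.**

(i) *$p\theta p=p$ for all $\theta\in\Sigma$.*

(ii) *$\Gamma^\omega$ fixes $\partial_\omega$ pointwise.*

(iii) *Let $U\subseteq X$ be open, let $O\subseteq\partial_U$ be nonempty and open, and let $0<\eta<1$. There are a nonempty open $V\subseteq U$ and $t_1,\dots,t_m\in\Gamma(V)$ with $\frac1m\sum_j1_{t_jO}\ge1-\eta$ on $\partial_V$.*

*Proof.* (i) Let $\theta\in p\Sigma p$. Minimality gives $\psi\in\Sigma$ with $\psi\theta=p$, and then $(p\psi p)\theta=p$. So $p\Sigma p$ is a group with identity $p$. It acts on $C(\partial)$ by unital order automorphisms, which preserve pure states. Since $\frac12(p+\theta)$ belongs to this group, $\frac12(\delta_z+\delta_z\circ\theta)$ is pure for every $z$. Hence $\theta=p$.

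(ii) Let $t\in\Gamma^\omega$ and $A=\{x:t(x)=x\}$. By normality, $t$ acts trivially on the part of $Y$ above $\hat A$. For $z\in\partial_\omega$, this part has full $m_z$-measure. So $f(tz)=f(z)$ for every $f\in C(\partial)$.

(iii) Choose $f\in C(\partial)$ with $0\le f\le1_O$ and $\max f=1$. We claim that some convex combination of translates of $f$ exceeds $1-\eta$ everywhere on some fibre $\partial_\omega$.

Suppose not. Hahn–Banach separation in each $C(\partial_\omega,\mathbb R)$ gives a probability measure $\nu_\omega$ on $\partial_\omega$ with $\int f(tz)\,d\nu_\omega(z)\le1-\eta$ for all $t\in\Gamma$. By (ii), the formula
$$(Pf')(t\Gamma^\omega)=\int f'(tz)\,d\nu_\omega(z)$$
defines a map $P:C(\partial)\to M$. It is unital, positive and equivariant, and it fixes $C(\Omega)$. Thus $Pp\in\Sigma$, and (i) gives $f=pPf\le1-\eta$, a contradiction.

We may take rational weights, so $\frac1m\sum_jt_jf>1-\eta$ on $\partial_\omega$ for some $t_j\in\Gamma$. By compactness, this holds on $\partial_V$ for some open $V\in\omega$. Since $t_jO\subseteq\partial_U$, we have $U\in\omega$. Intersect $V$ with $U$ and with a dense open set on which all $t_j$ are continuous. By (ii), replacing $t_j$ by $t_j|_V$ does not change its action on $\partial_V$. ∎

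### 4.2. States from stabilizers

**Lemma 4.2.** *For each $z\in\partial$ there is a state $\phi_z$ on $B(\ell^2G)$ such that:*

(i) *$\phi_z(ku_t)=\hat k(\kappa(z))\,1_{\Gamma_z}(t)$ for all $t\in\Gamma$ and all bounded Baire-measurable $k$;*

(ii) *$\phi_z(R)=0$ whenever the compression of $R$ to $\ell^2(G_x^x)$ vanishes for a comeagre set of $x$. In particular, $\phi_z(J(G))=0$.*

*Proof.* Let $v$ be the permutation representation of $\Gamma$ on $\ell^2Y$. Since $m_z$ is $\Gamma_z$-invariant, Day's convexity argument gives finitely supported probability measures $\rho_i\to m_z$ weak\*, with $\|t\rho_i-\rho_i\|_1\to0$ for all $t\in\Gamma_z$. Let $\psi$ be a cluster point of the vector states of $\sqrt{\rho_i}$ on $B(\ell^2Y)$. Then $\psi|_M=m_z$, and $\psi(v_t)=1$ for $t\in\Gamma_z$.

Suppose $tz\ne z$. Choose $f\in C(\partial)\subseteq M$ with $0\le f\le1$, $f(z)=1$ and $f(tz)=0$. By Cauchy–Schwarz,
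$$|\psi((1-f)v_t)|^2\le m_z(1-f)=0,\qquad|\psi(fv_t)|^2\le\psi(v_t^*fv_t)=f(tz)=0.$$
So $\psi(v_t)=1_{\Gamma_z}(t)$ for all $t$.

Extend each $\omega\in\Omega$ to an ultrafilter $\tilde\omega$ on all subsets of $X$. For $R\in B(\ell^2G)$, define a block diagonal operator $\Psi(R)$ on $\ell^2Y$ by
$$\langle\Psi(R)\delta_{t\Gamma^\omega},\delta_{s\Gamma^\omega}\rangle=\lim_{x\to\tilde\omega}\langle R\delta_{t(x)},\delta_{s(x)}\rangle.$$
Two sections define the same coset exactly when they agree $\tilde\omega$-almost everywhere. So each finite corner of a block is a limit of compressions of $R$ to orthonormal families. Hence $\Psi$ is well defined, contractive, unital and positive.

By its definition, $\Psi(ku_t)=\hat kv_t$, and $\Psi$ kills the operators in (ii). Put $\phi_z=\psi\circ\Psi$. Then (i) follows because $C(\Omega)$ lies in the multiplicative domain of $\psi$. ∎

Let $U\ne\emptyset$ be open, and let $a$ be a finitely supported probability measure on $\Gamma(U)$, viewed in $\mathbb C\Gamma(U)$. Define
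$$w_U(a)=\inf\{\|\Phi(a)\|_V:\ \emptyset\ne V\subseteq U\text{ open},\ \Phi\text{ an average on }V\}.$$

**Proposition 4.3.** $\;w_U(a)=\inf_{z\in\partial_U}a(\Gamma_z)$.

*Proof.* Let $\Phi$ be an average on $V$, given by $t_1,\dots,t_m$, and let $z\in\partial_V$. By (2.1) and Lemma 4.2,
$$\|\Phi(a)\|_V\ge\frac1m\sum_{j,g}a(g)\,\phi_z\big(1_Vu_{t_jgt_j^{-1}}\big)=\frac1m\sum_ja\big(\Gamma_{t_j^{-1}z}\big).$$
This proves "$\ge$".

Conversely, fix $z\in\partial_U$ and $0<\eta<1$. Choose an open neighbourhood $O\subseteq\partial_U$ of $z$ with $gO\cap O=\emptyset$ for all $g\in\operatorname{supp}a\setminus\Gamma_z$. Take $V$ and $t_j$ from Lemma 4.1(iii), and let $\Phi$ be the corresponding average.

Fix $x\in V$, choose $\omega\to x$ and $z'\in\partial_\omega$, and put $K=\Gamma/\Gamma^\omega$. Let $Q_j$ be the projection of $\ell^2K$ onto $\ell^2\{s\in K:sz'\notin t_jO\}$. Then $\frac1m\sum_jQ_j\le\eta$. For $g\in\operatorname{supp}a\setminus\Gamma_z$ we have
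$$(1-Q_j)\lambda_K(t_jgt_j^{-1})(1-Q_j)=0.$$
So for unit vectors $\xi,\zeta$,
$$|\langle\lambda_K(\Phi(g))\xi,\zeta\rangle|\le\frac1m\sum_j(\|Q_j\xi\|+\|Q_j\zeta\|)\le2\sqrt\eta.$$
Hence $\|\lambda_K(\Phi(a))\|\le a(\Gamma_z)+2\sqrt\eta$.

A section in $\Gamma(V)$ that is trivial at $x$ is trivial near $x$. Thus $\Gamma(V)\to K$ factors through evaluation at $x$. Lemma 2.1 now gives $\|\Phi(a)(x)\|\le a(\Gamma_z)+2\sqrt\eta$. As $x\in V$ and $\eta$ were arbitrary, this proves "$\le$". ∎

Suppose $z\in\partial_\omega$ and $\omega\to x$. Let $\Lambda_z$ be the set of $g\in G_x^x$ such that some $t\in\Gamma_z$ converges to $g$ along $\omega$. Limits need not be unique. By continuity of the groupoid operations, $\Lambda_z$ is a subgroup.

**Lemma 4.4.** *The representation of $\mathcal C_c(G)$ on $\ell^2(G_x/\Lambda_z)$ given by*
$$\pi_z(f)\delta_{\gamma\Lambda_z}=\sum_{g\in G_{\mathsf r(\gamma)}}f(g)\,\delta_{g\gamma\Lambda_z}$$
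*extends to $C_r^*(G)$ and vanishes on $J(G)$.*

*Proof.* The vector $\delta_{\Lambda_z}$ is cyclic. So it suffices to show that
$$\phi_z(f)=\sum_{g\in\Lambda_z}f(g)\tag{4.1}$$
for $f\in C_c(B)$ and $B$ an open bisection. Then $\pi_z$ is the GNS representation of $\phi_z|_{C_r^*(G)}$, which kills $J(G)$.

Put $t=t_B$ and $k=1_{D_B}\cdot(f\circ t)$. The operators $f$ and $ku_t$ have the same compression to $\ell^2(G_y^y)$ for $y$ outside a nowhere dense set. Hence $\phi_z(f)=\hat k(\omega)1_{\Gamma_z}(t)$.

Suppose $g\in B\cap\Lambda_z$, witnessed by $t'\in\Gamma_z$. Then $t'(y)\in B$ for $\omega$-almost every $y$. So $D_B\in\omega$ and $t\in t'\Gamma^\omega\subseteq\Gamma_z$. Moreover $\hat k(\omega)=f(g)$, and (4.1) follows.

It remains to show that $\phi_z(f)\ne0$ forces $B\cap\Lambda_z\neq\emptyset$. In that case $t\in\Gamma_z$, and $\omega$ contains both $D_B$ and the compact set $\mathsf s(\operatorname{supp}f)\subseteq\mathsf s(B)$. Thus $x\in\mathsf s(B)$, and $t$ converges along $\omega$ to the element of $B$ with source $x$. This element is in $G^x_x$ because $\operatorname{Iso}(G)$ is closed. So it belongs to $\Lambda_z$. ∎

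### 4.3. Proof of (4)⇒(1)

Suppose (LP) fails for $U,F,\varepsilon$.

**Step 1: a measure giving large mass to all stabilizers.** Let $a_0$ be the uniform measure on $F$. By Lemma 2.1, $w_U(a_0)\ge\varepsilon/|F|$. By Proposition 4.3, every point of $\partial_U$ is fixed by an element of $F$. Fixed-point sets are closed and $F$ is finite, so some $g\in F$ fixes a nonempty open $O\subseteq\partial_U$ pointwise.

Apply Lemma 4.1(iii) with $\eta=1/4$, and put
$$a=\frac1{2m}\sum_jt_j(g+g^{-1})t_j^{-1}\in\mathbb C\Gamma(V).$$
This is a symmetric probability measure on nowhere trivial sections, and $a(\Gamma_z)\ge3/4$ for all $z\in\partial_V$. By Proposition 4.3, $w_V(a)\ge3/4$.

**Step 2: transport by $G$.** For each $x\in X$ choose $z_x\in\partial$ with $\kappa(z_x)\to x$. Write $\Lambda_x=\Lambda_{z_x}$ and $\pi=\bigoplus_x\pi_{z_x}$. Then $\pi$ kills $J(G)$ and is faithful on $C_0(X)$.

Let $\gamma\in G_x$ have range $y\in V$. Choose an open bisection $B\ni\gamma$ with $\mathsf r(B)\subseteq V$. Conjugation by $B$ identifies the isotropy over $\mathsf r(B)$ with that over $\mathsf s(B)$, preserving continuous sections and norms. So the measure $a'=B^{-1}aB$ satisfies
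$$w_{\mathsf s(B)}(a')=w_{\mathsf r(B)}(a|_{\mathsf r(B)})\ge w_V(a)\ge3/4.$$
Proposition 4.3 gives $a'(\Gamma_{z_x})\ge3/4$. A section in $\Gamma(\mathsf s(B))\cap\Gamma_{z_x}$ takes its value at $x$ in $\Lambda_x$. Therefore the measure $a(y)$ on $G_y^y$ gives mass at least $3/4$ to $\gamma\Lambda_x\gamma^{-1}$, the stabilizer of the coset $\gamma\Lambda_x$.

**Step 3: a nonsingular element of the kernel.** Take $0\ne h\in C_c(V)$ with $h\geq0$, and put $b=\sum_ta(t)hu_t\in\mathcal C_c(G)$. This element is self-adjoint and vanishes on $X$.

Decompose $\ell^2(G_x/\Lambda_x)$ according to the range $y$ of a coset. On blocks with $y\notin V$, both $\pi(b)$ and $\pi(h)$ vanish. On a block with $y\in V$, Step 2 shows that $\pi(b)$ is $h(y)$ times a symmetric stochastic matrix whose diagonal entries are at least $3/4$. Such a matrix equals $\frac34+\frac14R$ with $R$ symmetric and stochastic, so it is at least $\frac12$. Hence $\pi(b)\ge\pi(h)/2$.

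It follows that $c=(h/2-b)_+$ lies in $\ker\pi$. But $c\ge h/2-b$, so $c(x)\ge h(x)/2$ for every $x\in X$. Thus $c\notin J(G)$. So $\ker\pi/J(G)$ is a nonzero ideal of $C^*_{\rm ess}(G)$ meeting $C_0(X)$ trivially. ∎

## 5. Completion of the proof of Theorem A

For (2)⇒(3), consider ideals containing $J(\tilde G)$. For (3)⇒(4), take $\tilde G=G$. So (1)–(4) are equivalent. The groupoids $G$ and $\operatorname{Iso}(G)^\circ$ have the same groups $\Gamma(U)$ and the same norms $\|\cdot\|_V$. Applying (1)⇔(4) to $\operatorname{Iso}(G)^\circ$ gives (1)⇔(5).

Now let open bisections $B_1,B_2,\dots$ cover $G$. Put $D_n=D_{B_n}$ and $s_n=t_{B_n}$. Let $D_n'$ be the interior of the relatively closed set $\{x\in D_n:s_n(x)\ne x\}$. Outside a meagre set of $x$,
$$G_x^x=\{s_n(x):x\in D_n\},\qquad G_x^x\setminus\{x\}=\{s_n(x):x\in D'_n\}.\tag{5.1}$$

Assume (1). Fix a finite $P\subseteq\mathbb N$ and $k\geq1$. Consider the open sets $V\subseteq\bigcap_{n\in P}D_n'$ that admit an average with $\|\Phi(s_n)\|_V\le1/k$ for all $n\in P$. By (LP), their union is dense in $\bigcap_{n\in P}D_n'$. There are countably many pairs $(P,k)$. So, outside a meagre set, $G_x^x$ satisfies the Haagerup–Kennedy condition. This proves (6).

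Assume (6), and let $U,F,\varepsilon$ be given. By (5.1) and the Haagerup–Kennedy theorem, a comeagre subset of $U$ is covered by the countably many sets
$$\Big\{x\in U\cap\bigcap_{j=1}^mD_{n_j}:\ \Big\|\frac1m\sum_j(s_{n_j}gs_{n_j}^{-1})(x)\Big\|\le\varepsilon\text{ for all }g\in F\Big\}.$$
These are locally closed by Lemma 2.1. By Baire's theorem one of them has nonempty interior, which proves (1). ∎

## 6. Inverse semigroups

### Proof of Theorem B

The map $q[s,\xi]=[\mu(s),\xi]$ is a continuous surjective homomorphism between the universal groupoids of $S$ and $S/\mu$ [LM, Proposition 6.1]. It is the identity on units and restricts to the tight groupoids.

Its kernel contains $\mathcal G(Z)$. Conversely, if $q[s,\xi]$ is a unit, then $\mu(se)=\mu(e)$ for some $e\in\xi$. Then $se\in Z$ and $[s,\xi]=[se,\xi]\in\mathcal G(Z)$. So $\mathcal G(S)$ is an extension of $\mathcal G(T)$ with kernel $\mathcal G(Z)$. Since $Z(T)=E$, Theorem A gives all the assertions. ∎

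### The condition in semigroup terms

A *cell* with top $e\neq0$ is a set
$$C=\{d\in E:\ 0\ne d\le e,\ d\not\le f_1,\dots,d\not\le f_n\},\qquad f_i<e.$$
Put $H(C)=\{s\in H_e:sd=ds\text{ for all }d\in C\}$.

**Proposition 6.1.** *The universal groupoid of $T$ has (LP) if and only if the following holds. For every cell $C$, every $\varepsilon>0$ and every finite $F\subseteq H(C)$ with $sd\ne d$ for all $s\in F$ and $d\in C$, there are a cell $C'\subseteq C$ and $t_1,\dots,t_m\in H(C')$ such that*
$$\Big\|\frac1m\sum_jt_j(sd)t_j^*\Big\|_{C_r^*(H_d)}\le\varepsilon\qquad(s\in F,\ d\in C').$$

*Proof.* The compact open sets $U_C=\{\xi:e\in\xi,\ f_1,\dots,f_n\notin\xi\}$ form a base. Each contains the principal filter ${\uparrow}e$, so the filters ${\uparrow}d$ with $d\in C$ are dense in $U_C$. In particular, $C'\subseteq C$ if and only if $U_{C'}\subseteq U_C$. The isotropy group at ${\uparrow}d$ is $H_d$ [LM, Proposition 3.3].

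By density, each $s\in H(C)$ defines an isotropy section over $U_C$, with value $sd$ at ${\uparrow}d$. The set where a section is trivial is open. So this section is nowhere trivial exactly when $sd\neq d$ for all $d\in C$.

Conversely, on a sufficiently small $U_C$, any given section consists of the germs of one element $s$ with $s^*s\ge e$. Then $sds^*=d$ for $d\in C$, so $se\in H(C)$. Finally, by Lemma 2.1, the suprema in (LP) can be computed over principal filters. ∎

If $S$ is cryptic, the groups $H(C)$ of $T=S/\mu$ are trivial and the condition is vacuous.

If $E$ is $0$-disjunctive, (LP) is vacuous for the tight groupoid of $T$. To see this, note that every nonempty open set of tight filters contains a set $X_e=\{\xi:e\in\xi\}$ with $e\neq0$. So any isotropy section restricts to the germs of some $s$ on some such $X_e$, with $e\le s^*s$. Then $X_{sds^*}=X_d$ for $d\le e$, and hence $sds^*=d$ by [LM, Lemma 5.3]. Since $T$ is fundamental, $se=e$, and the section is trivial on $X_e$.

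**Example 6.2.** Let $K\neq 1$ be a countable group. Let $T$ consist of the following partial bijections of $K\sqcup\{*\}$: the left translations extended to fix $*$, their restrictions to $K$, and the partial bijections of $K$ of rank at most one.

Then $T$ is fundamental and Hausdorff, but not cryptic. The isotropy groups of its universal groupoid are trivial or $K$, and ${\uparrow}1$ is an isolated point with isotropy $K$. So the conditions of Theorem B hold exactly when $K$ is C\*-simple. For every $S$ with $S/\mu\cong T$, the subgroupoid $\mathcal G(Z)$ misses part of the isotropy at an isolated point. Theorems of the type in [BNRSW] therefore do not apply to it.

### Proof of Theorem C

Recall that $C_r^*(S)$ acts on $\ell^2(S\setminus\{0\})$, with $s\delta_t=\delta_{st}$ if $s^*s\ge tt^*$ and $s\delta_t=0$ otherwise.

**Sufficiency.** Pull $\sigma$ back to $S$, and let $K$ be its target group. For a vector $\xi$, define $\bar\xi\in\ell^2K$ by $\bar\xi(g)=\|\xi|_{\sigma^{-1}(g)}\|$. Cauchy–Schwarz gives $|\langle s\xi,\zeta\rangle|\le\langle\lambda_K(\sigma(s))\bar\xi,\bar\zeta\rangle$. Hence
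$$\Big\|\sum\alpha_ss\Big\|_{C^*_r(S)}\le\Big\|\sum\alpha_s\sigma(s)\Big\|_{C_r^*(K)}\qquad(\alpha_s\ge0).\tag{6.1}$$

Let $I\neq0$ be an ideal. Since $\|a\delta_t\|=\|a\delta_{tt^*}\|$ for all $a\in C_r^*(S)$, there are $e\in E$ and $a\in eIe$ with $\langle a\delta_e,\delta_e\rangle=1$. Choose a finite sum $b=\sum_{s\in eSe}\beta_ss$ with $\|a-b\|<1/4$. Then $|\beta_e|>3/4$.

Let $p=e\prod_f(e-f)$, where $f$ runs over the idempotents $f<e$ of the form $s^*s$ or $ss^*$ with $\beta_s\ne0$. This is a diagonal projection that fixes $\ell^2(H_e)$. Moreover $psp=0$ for each $s\notin H_e$ occurring in $b$.

The group $H_e/(H_e\cap Z)$ is a maximal subgroup of $T$. So it is C\*-simple, and $\sigma$ embeds it in $K$. Given $\varepsilon>0$, choose $t_j\in H_e$ with $\|\frac1m\sum_j\sigma(t_jst_j^*)\|\le\varepsilon$ for every $s\in H_e\setminus Z$ occurring in $b$. Put
$$\Theta(y)=\frac1m\sum_jt_jpypt_j^*.$$
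For these $s$, the matrix of $\Theta(s)$ is nonnegative and entrywise dominated by that of $\frac1m\sum_j t_jst_j^*$. So $\|\Theta(s)\|\le\varepsilon$ by (6.1).

The element $c=\sum_{s\in H_e\cap Z}\beta_s\Theta(s)$ lies in $C_r^*(Z)$, because $Z$ is normal. We have $\langle c\delta_e,\delta_e\rangle=\beta_e$, so $\|c\|>3/4$. For small $\varepsilon$, also $\|c-\Theta(a)\|<1/2$. Thus the quotient map by $I$ is not isometric on $C_r^*(Z)$, so $I\cap C_r^*(Z)\neq0$.

**Necessity.** Suppose the maximal subgroup $H_e$ of $T$ is not C\*-simple. Represent $T$ on $\ell^2(T\setminus\{0\})$. For $f\in E\setminus\{0\}$, let $P_f$ project onto $\ell^2\{t:tt^*=f\}$. Then $tP_f=P_{tft^*}t$ if $f\le t^*t$, and $tP_f=0$ otherwise. It follows that
$$S=\{t,\ t(1-2P_{t^*t}):t\in T\setminus\{0\}\}\cup\{0\}$$
is an inverse semigroup. Forgetting the second factor is an idempotent-separating homomorphism onto $T$. Hence $S/\mu\cong T$, and $Z(S)$ consists of the idempotents and the elements $\epsilon_f=f-2P_f$.

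Now work in $C_r^*(S)$, and put $p=\frac12(e-\epsilon_e)$. This projection is annihilated by every idempotent $f\not\ge e$. Consequently $C_r^*(Z)p=\mathbb Cp$, and $psp=0$ unless $ese$ lies in the maximal subgroup $H_e\times\{e,\epsilon_e\}$ of $S$. That group acts freely on $\{s:ss^*=e\}$, and the range of $p$ is the $(-1)$-eigenspace of $\epsilon_e$ in $\ell^2\{s:ss^*=e\}$. Therefore $pC_r^*(S)p\cong C_r^*(H_e)$.

Let $L$ be a nonzero proper ideal of this corner, and let $I$ be the ideal it generates, so that $pIp=L$. For $c\in I\cap C_r^*(Z)$ and $s\in S$,
$$ps^*c^*csp\in L\cap\mathbb Cp=0.$$
So $csp=0$ for all $s$. Hence $cI=0$, and $c=0$. ∎

## 7. Proof of Theorem D

We use the inverse monoid of a self-similar action on an infinite alphabet, as in Steinberg–Szakács [SS]. Martínez and Szakács [MS] used such actions to show that algebraic singular functions need not be dense in the singular ideal.

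Let a countable group $K$ act on a countably infinite set $A$. Let $\varphi_x$, for $x\in A$, be endomorphisms of $K$ with $\varphi_{g\cdot x}=\varphi_x$. The associated inverse monoid $S$ consists of $0$ and the distinct symbols $ugv^*$, where $u,v$ are finite words over $A$ and $g\in K$. Multiplication is determined by that of $K$ and the rules
$$x^*y=\delta_{x,y}1,\qquad gx=(g\cdot x)\varphi_x(g)\qquad(x,y\in A).$$

The nonzero idempotents are the $uu^*$, so $E$ is $0$-disjunctive. Filters correspond to finite or infinite words, and ultrafilters to infinite words. The space of filters is compact and metrizable.

Since $A$ is infinite, every nonempty open set contains a cylinder, consisting of all words with some prefix $u$. The element $u$ maps the whole space onto this cylinder. So there are no isolated points, all filters are tight, and $\mathcal G(S)$ is minimal.

### Part (a)

Let $K$ be free on three generators, and let all $\varphi_x$ be trivial.

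**The alphabet.** For each reduced word $w\in K$, build a Schreier graph $A_w$ as follows. Start with a labelled path spelling $w$, from a vertex $x_w$ to $w\cdot x_w$. Each vertex meets at most two edges, so some generator labels none of them. Attach a loop with that label. Supply all other missing incoming and outgoing edges, each leading to a new vertex. Repeat at the new vertices indefinitely.

The result is a tree with one loop at each vertex. Hence:

* **(α)** every point of $A_w$ is fixed by one of the three generators;
* **(β)** if $|g|\le|w|$ and $g\cdot x_w=w\cdot x_w$, then $g=w$.

Let $A$ be the disjoint union of countably infinitely many copies of every $A_w$. By (β), the action is faithful. A nonzero element of $Z(S)$ has the form $ugu^*$ with $g$ fixing every letter. So $Z(S)=E$ and $S$ is fundamental.

**The contracted algebra is simple.** Let $a$ be a nonzero element of the contracted algebra over a field $k$. Choose a term $ugv^*$ of $a$ with $|u|+|v|$ minimal. A product $u^*(u'g'v'^*)v$ can lie in $K$ only if $u'$ is a prefix of $u$ and $v'$ is a prefix of $v$. For a term of $a$, minimality then forces $u'=u$ and $v'=v$. Thus
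$$u^*av=b+a',$$
where $0\ne b\in kK$ and every term of $a'$ has a nonempty left or right word.

Let $w$ be a longest element in the support of $b$. Take $x=x_w$ and $y=w\cdot x_w$ in a copy of $A_w$ containing no letter that occurs in $a'$. Then $y^*a'x=0$, while $y^*bx=b(w)1\neq 0$ by (β). So the ideal generated by $a$ contains $1$.

**The reduced C\*-algebra is not simple.** Let $\Delta\in C_r^*(S)$ be the sum of the three generators and their inverses. Write $\ell^2(S\setminus\{0\})=\mathcal H_0\oplus\mathcal H_1$, where $\mathcal H_0$ is spanned by the elements $ugv^*$ with $u$ empty and $\mathcal H_1$ by the rest. Both summands are $K$-invariant.

On $\mathcal H_1$, the group changes only the first letter of $u$. By (α), $\Delta-2$ acts there as a symmetric nonnegative matrix with row sums $4$. So $\Delta\ge-2$ on $\mathcal H_1$.

On $\mathcal H_0$, the group acts by a multiple of its regular representation. The vector $\xi=\sqrt6\,\delta_1-\sum_{|g|=1}\delta_g$ satisfies $\langle\Delta\xi,\xi\rangle=-\sqrt6\,\|\xi\|^2$. Since $\sqrt6>2$, the element $c=(-\Delta-2)_+$ is nonzero and vanishes on $\mathcal H_1$.

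Fix a letter $x$. For each $s\in S$ we have $s\delta_{x^n}\in\mathcal H_1$ for large $n$. Hence $\|b\delta_{x^n}\|\to0$ for every $b$ in the closed ideal $I$ generated by $c$. So $1\notin I$. By minimality of the groupoid, the proper invariant ideal $I\cap C^*(E)$ is zero. ∎

### Part (b)

Let $L$ be Hall's universal countable locally finite group. For each finite $L_0\le L$, every finite group containing $L_0$ embeds in $L$ by a map that is the identity on $L_0$. Put $K=L*\mathbb Z$, which is C\*-simple [PS]. Enumerate $K\setminus\{1\}$ as $g_1,g_2,\dots$.

For each $n$ there is a retraction $\varphi_n:K\to L$ killing none of $g_1,\dots,g_n$. Indeed, these elements lie in $L_0*\mathbb Z$ for some finite $L_0$. This group is residually finite, so it has a finite quotient that is injective on $L_0$ and kills none of them. Embed the quotient in $L$ over $L_0$, and let $\varphi_n$ send the generator of $\mathbb Z$ to its image.

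Form $S$ using these maps and the trivial action on $A=\mathbb N$. The germ of $ugv^*$ can be a unit only if $u=v$. Let $g\ne1$. Since the $\varphi_n$ are retractions onto $L$, the germ of $ugu^*$ is a unit exactly on the cylinders with prefix $un$ where $\varphi_n(g)=1$. There are finitely many of these, and they are clopen. So the unit space is closed in $\mathcal G(S)$, and $\mathcal G(S)$ is Hausdorff.

The isotropy group at every finite word is $K$, and finite words are dense. At an infinite word $n_1n_2\cdots$ that is not eventually periodic, the isotropy consists of the germs of the elements $ugu^*$ with $u$ a prefix. It is therefore
$$\varinjlim\big(K\xrightarrow{\varphi_{n_1}}K\xrightarrow{\varphi_{n_2}}\cdots\big)\cong L.$$
This group is nontrivial and amenable, so it is not C\*-simple. Such words have countable, hence meagre, complement. By Theorem A, $C_r^*(\mathcal G(S))$ is not simple. ∎

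## References

* [BGHL] K. A. Brix, J. Gonzales, J. B. Hume, X. Li, *On Hausdorff covers for non-Hausdorff groupoids*, arXiv:2503.23203.
* [BK] T. Bray, M. Kennedy, *Simplicity of reduced crossed products*, arXiv:2608.17025.
* [BKKO] E. Breuillard, M. Kalantar, M. Kennedy, N. Ozawa, *C\*-simplicity and the unique trace property for discrete groups*, Publ. Math. IHÉS 126 (2017).
* [BNRSW] J. H. Brown, G. Nagy, S. Reznikoff, A. Sims, D. P. Williams, *Cartan subalgebras in C\*-algebras of Hausdorff étale groupoids*, arXiv:1503.03521.
* [Bo] P. Boldrini, *A characterization of simplicity of reduced groupoid C\*-algebras*, arXiv:2609.21553.
* [BrK] R. S. Bryder, M. Kennedy, *Reduced twisted crossed products over C\*-simple groups*, IMRN (2018).
* [CEPSS] L. O. Clark, R. Exel, E. Pardo, A. Sims, C. Starling, *Simplicity of algebras associated to non-Hausdorff groupoids*, Trans. Amer. Math. Soc. 372 (2019).
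* [CN] J. Christensen, S. Neshveyev, *Isotropy fibers of ideals in groupoid C\*-algebras*, arXiv:2308.10768.
* [EGL] C. J. Eagle, G. Goerke, M. Laca, *Relative topological principality and the ideal intersection property for groupoid C\*-algebras*, arXiv:2312.03204.
* [Ha] U. Haagerup, *A new look at C\*-simplicity and the unique trace property of a group*, Abel Symposia 12 (2016).
* [Hu1] J. B. Hume, *Characterizations of zero singular ideal in étale groupoid C\*-algebras via compressible maps*, arXiv:2509.07262.
* [Hu2] J. B. Hume, *Quasi-regular representations, algebraic covers, and singular ideals*, arXiv:2612.01690.
* [Ke] M. Kennedy, *An intrinsic characterization of C\*-simplicity*, Ann. Sci. Éc. Norm. Supér. 53 (2020).
* [KK] M. Kalantar, M. Kennedy, *Boundaries of reduced C\*-algebras of discrete groups*, J. Reine Angew. Math. 727 (2017).
* [KKLRU] M. Kennedy, S.-J. Kim, X. Li, S. Raum, D. Ursu, *The ideal intersection property for essential groupoid C\*-algebras*, arXiv:2107.03980.
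* [KM] B. K. Kwaśniewski, R. Meyer, *Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness*, Doc. Math. 26 (2021).
* [LM] S. M. LaLonde, D. Milan, *Amenability and uniqueness for groupoids associated with inverse semigroups*, arXiv:1511.01517.
* [LMS] S. M. LaLonde, D. Milan, J. Scott, *Condition (K) for inverse semigroups and the ideal structure of their C\*-algebras*, arXiv:1710.04696.
* [MS] D. Martínez, N. Szakács, *Algebraic singular functions are not always dense in the ideal of C\*-singular functions*, preprint (2025).
* [PS] W. Paschke, N. Salinas, *C\*-algebras associated with free products of groups*, Pacific J. Math. 82 (1979).
* [SS] B. Steinberg, N. Szakács, *Simplicity of inverse semigroup and étale groupoid algebras*, Adv. Math. 380 (2021).
* [St1] C. Starling, *A new uniqueness theorem for the tight C\*-algebra of an inverse semigroup*, arXiv:2208.04904.
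* [St2] C. Starling, *Uniqueness theorems for combinatorial C\*-algebras*, arXiv:2604.21116.
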